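\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Truncation of the logarithmic modes in critical gravity with a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a boundary condition forbidding logarithms removes the non-Einstein
excitations of four-dimensional critical gravity with a non-minimally coupled scalar field.
All solutions obeying this condition have vanishing Abbott-Deser charges, but which solutions
exist depends on the sign of one combination $Z$ of the couplings. For $Z\leq0$, and in the
theory without a scalar field, they are Einstein to all orders of perturbation theory around
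anti-de Sitter (AdS) space, with no symmetry assumed. For $Z=0$ and in the pure theory we also
prove a non-perturbative mass inequality in spherical symmetry. For $Z>0$, which includes every
vacuum with a positive coefficient of the Einstein-Hilbert term, the truncation fails. On any
finite time interval there are smooth exact solutions without logarithms, arbitrarily close to
AdS, in which the scalar field and a massive vector mode carry equal and opposite energies.
\end{abstract}

\maketitle

\section{Introduction \label{SecI}}

Terms quadratic in the curvature can make gravity renormalizable \cite{Stelle}, but they
introduce a massive spin 2 ghost. L\"u and Pope \cite{LP} observed that the Einstein-Weyl theory
on anti-de Sitter (AdS) space has a critical point where this ghost degenerates with the graviton.
There the graviton and the Schwarzschild-AdS black hole have zero energy, and logarithmic modes
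replace the massive ones. These modes spoil unitarity \cite{PR}, and the usual proposal is to
discard them by a boundary condition.

Hirochi and Nojiri \cite{HN} added a scalar field with a coupling $\gamma R\phi^2$ and a vacuum
value $\phi_c$. In the (A)dS background they tuned the combination
\be
\label{Z}
Z\equiv1+2b\gamma+24b\gamma^2\, ,\qquad b\equiv\kappa^2\phi_c^2\, ,
\ee
to zero, which removes the scalar from the linearized equations. They found a critical point at
which the graviton energy and the Abbott-Deser (AD) mass of the Schwarzschild-(A)dS black hole
vanish, as in the pure theory. They also appealed to a boundary condition to dispose of the
logarithmic modes.

More is known about the pure theory. Every Einstein solution has zero energy \cite{JNZ,AOR}, and
Johansson, Naseh and Zojer \cite{JNZ} showed that the boundary stress tensor is proportional to
the coefficient of the logarithm. They also noticed an obstacle to the truncation: the
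non-Einstein ``Proca modes'' of \cite{BHRT} can be normalizable without containing a logarithm.
The truncation is therefore possible only if these modes suffer from a linearization instability,
a question which they left open. The analogous mode of three-dimensional chiral gravity
\cite{GKP} is excluded in this way \cite{MSS,Carlip}, and a similar second-order argument was
applied to tricritical gravity in \cite{AP}. Altas and Tekin \cite{AT} argued that critical
theories are linearization unstable, because vanishing surface charges impose a quadratic
constraint on linearized solutions. To decide the truncation one needs the value of this
constraint on all the surviving modes, control of the higher orders, and an existence theorem
when the constraint is met. To our knowledge these have not been given in four-dimensional
critical gravity.

In this paper we treat the model of \cite{HN} in the AdS background for either sign of $Z$ as
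well as $Z=0$, using the non-linear equations. For $Z\leq0$, and in the pure theory, we show that
solutions without logarithms are Einstein to all orders of perturbation theory. This answers the
question of \cite{JNZ}. For $Z=0$ the scalar is exactly constant, and the AD mass of a regular
spherically symmetric solution of any amplitude is positive unless the solution is AdS. For
$Z>0$ we construct exact, regular, non-Einstein solutions without logarithms, in which a ghost
is excited. Thus the tuning of \cite{HN} is the boundary of the region in which the truncation
works.

\section{Equations of motion and conserved charges at the critical point \label{SecII}}

The action of \cite{HN} is
\be
\label{action}
S=\int d^4x\sqrt{-g}\left\{\frac{1}{2\kappa^2}\left[R-2\Lambda_0
+\alpha\left(R_{\mu\nu}^2-\frac13R^2\right)\right]
-\frac12(\nabla\phi)^2-\frac{m^2}{2}\phi^2+\gamma R\phi^2-\frac{\xi}{4!}\phi^4\right\} .
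\ee
We take an AdS vacuum with $\phi=\phi_c$, possibly zero, and choose units in which its
cosmological constant is $\Lambda=-3$. Put $F=1+2\kappa^2\gamma\phi^2$ and $F_c=1+2b\gamma$.
We assume $F_c\neq0$ and consider fields with $F/F_c>0$.

From now on $g_{\mu\nu}$ denotes the Einstein-frame metric, which is $F/F_c$ times the metric in
(\ref{action}). The term multiplying $\alpha$ is half the square of the Weyl tensor, up to the
Euler density, so it keeps its form. At $\alpha=-F_c/2$ we obtain
$S=(F_c/2\kappa^2)\int d^4x\sqrt{-g}\,L$, where
\begin{gather}
\label{L}
L=R+6-\frac12\left(R_{\mu\nu}^2-\frac13R^2\right)+L_\phi\, ,\qquad
L_\phi=-\cK(\nabla\phi)^2-2\,\cU\, ,\\
\label{KU}
\cK=\kappa^2\,\frac{F+24\kappa^2\gamma^2\phi^2}{F^2}\, ,\qquad
\cU=3+\frac{F_c}{F^2}\left[\Lambda_0
+\kappa^2\left(\frac{m^2}{2}\phi^2+\frac{\xi}{4!}\phi^4\right)\right] .
\end{gather}
The vacuum conditions are $\cU(\phi_c)=\cU'(\phi_c)=0$. The scalar then decouples from the
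linearized metric equation, and the rest of (\ref{L}) is the critical Lagrangian of \cite{LP}.
The critical value $\alpha=-F_c/2$ of \cite{HN} is therefore critical for every $Z$.

The meaning of $Z$ is given by $\cK(\phi_c)=\kappa^2Z/F_c^2$. Note that $F_c>0$ implies $Z>0$,
while $Z=0$ implies $F_c=-24b\gamma^2<0$. Throughout the paper we assume
\be
\label{hyp}
m_e^2\equiv\frac{\cU''(\phi_c)}{\cK(\phi_c)}>-\frac94\quad\text{if }Z\neq0\, ,\qquad\qquad
\cU''(\phi_c)\neq0\quad\text{if }Z=0\, .
\ee
The first condition is the strict Breitenlohner-Freedman bound \cite{BF}. The second is
equivalent to $24\gamma\Lambda-3m^2+2\Lambda\neq0$, which is also needed in \cite{HN} to
eliminate the linearized scalar. For $Z\neq0$ we put $\sigma=\mathrm{sgn}\,Z$ and
$\varphi=\int_{\phi_c}^\phi\sqrt{|\cK|}\,d\phi$. Near the vacuum,
\be
L_\phi=-\sigma\left[(\nabla\varphi)^2+2V(\varphi)\right] ,\qquad
V=\tfrac12m_e^2\varphi^2+O(\varphi^3)\, ,
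\ee
and $V$ is analytic.

We use the auxiliary field formulation of \cite{BHRT,JNZ}. With
$\cG_{\mu\nu}=R_{\mu\nu}-\frac12Rg_{\mu\nu}-3g_{\mu\nu}$ and
$\langle f,k\rangle=f^{\mu\nu}k_{\mu\nu}-\tr f\,\tr k$, it reads
\be
\label{aux}
L=-f^{\mu\nu}\cG_{\mu\nu}+\tfrac12\langle f,f\rangle+L_\phi\, .
\ee
The equation for $f_{\mu\nu}$, the equation for $\phi$ and the trace of the metric equation are
\begin{gather}
\label{feq}
\cG_{\mu\nu}=f_{\mu\nu}-g_{\mu\nu}\tr f\, ,\quad\text{that is,}\quad
f_{\mu\nu}=R_{\mu\nu}+3g_{\mu\nu}-\tfrac16(R+12)g_{\mu\nu}\, ,\\
\label{phieq}
\cK\,\nabla^2\phi+\tfrac12\cK'(\nabla\phi)^2=\cU'\, ,\qquad
R+12=\cK(\nabla\phi)^2+4\,\cU\, .
\end{gather}
We call a solution Einstein if $f_{\mu\nu}=0$.

The background metric is
\be
\bar g=\frac{-dt^2+dx^2+s^2d\Sigma^2}{c^2}\, ,\qquad
s=\sin x\, ,\quad c=\cos x\, ,\quad \rho=\tan x\, ,\quad z=\frac1\rho\, ,
\ee
where $0\leq x<\pi/2$ and $d\Sigma^2$ is the metric of the unit sphere. Hatted indices refer to
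the static orthonormal frame. A tensor is called $O(z^\lambda)$ if its frame components, and
those of all its $\bar\nabla$ derivatives, obey this bound as $z\to0$, locally uniformly in $t$.
We consider smooth solutions which satisfy, for some $0<\delta<1$,
\be
\label{falloff}
g-\bar g=z^3(\tau+\tilde\tau\ln z)+O(z^{3+\delta})\, ,\qquad
\phi-\phi_c=O\big(z^{(3+\delta)/2}\big)\, .
\ee
The frame components of $\tau$ and $\tilde\tau$ are smooth and independent of $z$, and
$\tilde\tau$ has no radial components. A solution is {\it log-free} if $\tilde\tau=0$.
This is the truncation to the standard decay rate \cite{HT}.

The leading term of $f_{\mu\nu}$ is found by linearization. The radial components of $\tau$ are
removed by a diffeomorphism with frame components proportional to $z^3$. At leading order a
tangential perturbation $z^\lambda\tau$ changes $R$ by $\lambda(4-\lambda)z^\lambda\tr\tau$.
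If it is traceless, it gives $f=-\frac12\lambda(\lambda-3)z^\lambda\tau$. The logarithmic term is
obtained by differentiating in $\lambda$. Since (\ref{phieq}) gives $R+12=O(z^{3+\delta})$, both
traces vanish, and
\be
\label{ffall}
f=-\tfrac32z^3\tilde\tau+O(z^{3+\delta})\, .
\ee

Let $\cG^L$ be the linearization of $\cG$ at $\bar g$. For a Killing vector $\zeta$ and any
symmetric tensor $k$, the current $\zeta^\mu\cG^L_{\mu\nu}[k]$ is the divergence of the AD
two-form, which is a sum of terms $\zeta\bar\nabla k$ and $k\bar\nabla\zeta$ \cite{AD}. We have
$\zeta=O(z^{-1})$, and the area of the spheres grows as $z^{-2}$. The flux at infinity therefore
vanishes if $k=O(z^{3+\delta})$. The linearized metric equation of (\ref{aux}) is $\cG^L[f]=0$, so
the AD charges of the theory are $F_c/\kappa^2$ times the fluxes of $f$ \cite{PR}. For
$\zeta=\partial_t$, a traceless tangential $k=z^3k_3$ has the usual flux
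$\frac32\oint k_{3\,\hat0\hat0}$. Hence
\be
\label{MAD}
M_\mathrm{AD}=-\frac{9F_c}{4\kappa^2}\oint_{S^2}\tilde\tau_{\hat0\hat0}\, .
\ee
{\it All ten AD charges of a log-free solution vanish, whether or not it is Einstein and whether
or not it has scalar hair.} This is a direct extension of the result of \cite{JNZ} for the pure
theory.

When $Z=0$ the scalar disappears from the full theory. In this case
$\cK=\kappa^2(1-\phi^2/\phi_c^2)/F^2$ has a simple zero at $\phi_c$. For small
$\chi=\phi-\phi_c$, the first equation in (\ref{phieq}) becomes
\be
\label{frozen}
(\nabla\chi)^2=\mu\chi\, ,\qquad
\mu\equiv\frac{2}{\cK'}\left(\frac{\cU'}{\chi}-\frac{\cK}{\chi}\nabla^2\chi\right) ,
\ee
with $\mu$ smooth. Differentiating gives
$(\mu\,\delta^\lambda_\nu-2\nabla^\lambda\nabla_\nu\chi)\nabla_\lambda\chi=-\chi\nabla_\nu\mu$.
Consider a region where $\chi$ and its first two derivatives are small and its third derivatives
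are bounded. There $\mu$ is bounded away from zero by (\ref{hyp}), so the components of
$\nabla\chi$ are bounded by a constant times $|\chi|$. Then (\ref{frozen}) gives
$|\chi|\leq C\chi^2$, and so $\chi=0$. This applies near infinity, and near any point where
$\chi$ and its first two derivatives vanish. The set of such points is thus non-empty, open and
closed. {\it For $Z=0$, every connected solution obeying (\ref{falloff}) has $\phi\equiv\phi_c$.}
In this case, and in the pure theory, we put $\sigma=0$ and $\varphi=0$.

\section{Perturbations around the background to all orders \label{SecIII}}

We now ask which log-free solutions exist near AdS. We work on
$\mathcal{M}_T=(-T,T)\times\mathbb{R}^3$ with $T>\pi/2$, so that light has time to cross the
space. No symmetry is assumed in this section.

Suppose first that a smooth symmetric tensor $k$ on $\mathcal{M}_T$ satisfies $\cG^L[k]=0$ and
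$k=O(z^{3+\delta})$. Its linearized Weyl tensor $C^\mu{}_{\nu\lambda\varsigma}$ is
divergence-free and $O(z^{3+\delta})$. The metric $c^2\bar g$ is that of one half of the Einstein
cylinder $(-T,T)\times S^3$. By conformal covariance, $c^{-1}C^\mu{}_{\nu\lambda\varsigma}$ is
divergence-free in this metric. Its components in an orthonormal frame of the cylinder are
$c^{-3}$ times the original frame components, so they tend to zero at the boundary. Its extension
by zero is therefore a distributional solution of the same first-order equation on the whole
cylinder.

A divergence-free tensor with the Weyl symmetries obeys a wave equation, whose coefficients are
analytic here. The Holmgren-John theorem \cite{John} states that a distributional solution which
vanishes on $(-T,T)\times O$, with $O$ open, vanishes wherever the distance from $O$ is less than
$T-|t|$. We take $O$ to be the added hemisphere. As $T>\pi/2$, the solution vanishes near the
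whole slice $t=0$, and hence everywhere.

Thus $k$ preserves constant curvature to first order. On a simply connected space of constant
curvature every such perturbation has the form $k_{\mu\nu}=2\bar\nabla_{(\mu}A_{\nu)}$
\cite{Calabi}. To control the decay of $A_\mu$, write
$A_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and use
\be
\label{transport}
\bar\nabla_\mu A_\nu=\tfrac12(A_{\mu\nu}+k_{\mu\nu})\, ,\qquad
\bar\nabla_\lambda A_{\mu\nu}=4\bar g_{\lambda[\mu}A_{\nu]}+2\bar\nabla_{[\mu}k_{\nu]\lambda}\, .
\ee
The ten Killing vectors give a fundamental matrix of the homogeneous system. Up to bounded
factors it is the adjoint matrix of a boost of rapidity $\ln(1/z)$, so it and its inverse are
$O(z^{-1})$. The coefficients of $(A_\mu,A_{\mu\nu})$ in this basis therefore have gradients
$O(z^{2+\delta})$. They have limits as $z\to0$, and the limits are constant along the boundary
because tangential distances grow only as $z^{-1}$. After subtracting the corresponding Killing
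vector, $(A_\mu,A_{\mu\nu})=O(z^{1+\delta})$.

Along a radial geodesic, (\ref{transport}) has constant coefficients with exponents $0,\pm1$, and
it has a particular solution of order $z^{3+\delta}$. No non-zero homogeneous solution is of order
$z^{1+\delta}$. We have shown that
\be
\label{lemma}
\cG^L[k]=0\, ,\ \ k=O(z^{3+\delta})\qquad\Longrightarrow\qquad
k_{\mu\nu}=2\bar\nabla_{(\mu}A_{\nu)}\, ,\ \ A=O(z^{3+\delta})\, .
\ee

Next we rewrite the full Lagrangian. The substitution below is a non-linear version of the one
that produces the Proca field in \cite{BHT,BHRT}. For any fixed one-form $A_\mu$, put
\be
f_{\mu\nu}=2\nabla_{(\mu}A_{\nu)}+k_{\mu\nu}\, ,\qquad
\tilde k_{\mu\nu}=k_{\mu\nu}+2A_\mu A_\nu-g_{\mu\nu}A^2\, .
\ee
The change of variables $(g,f)\to(g,k)$ is invertible, so it preserves the field equations. Up to
divergences, $\cG^{\mu\nu}\nabla_\mu A_\nu$ vanishes and
$2\nabla_{(\mu}A_{\nu)}\nabla^\mu A^\nu-2(\nabla\cdot A)^2$ equals
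$\frac12A_{\mu\nu}A^{\mu\nu}-2R_{\mu\nu}A^\mu A^\nu$. Using
$R_{\mu\nu}=-3g_{\mu\nu}+\cG_{\mu\nu}-\frac12g_{\mu\nu}\tr\cG$, we find that (\ref{aux}) is
equivalent to
\be
\label{LA}
L=-\tilde k^{\mu\nu}\cG_{\mu\nu}+\tfrac12A_{\mu\nu}A^{\mu\nu}+6A^2+L_\phi
+2\langle k,\nabla A\rangle+\tfrac12\langle k,k\rangle\, .
\ee
The second and third terms are minus the Lagrangian of a Proca field of squared mass $6$.

By a {\it log-free family} we mean log-free solutions $(g_\epsilon,\phi_\epsilon)$ on
$\mathcal{M}_T$ which depend smoothly on $\epsilon$, reduce to $(\bar g,\phi_c)$ at $\epsilon=0$,
and for which (\ref{falloff}) may be differentiated in $\epsilon$. A superscript $(j)$ denotes the
Taylor coefficient of $\epsilon^j$. By (\ref{ffall}), every $f^{(j)}$ is $O(z^{3+\delta})$.

Suppose that the Taylor series of $f$ and $\varphi$ are not both zero, and let $n\geq1$ be the
lowest order present. Einstein perturbations of the metric may occur at lower orders. Assume
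that, for some $n\leq j\leq2n$, we have found $A=\sum_{n\leq l<j}\epsilon^lA^{(l)}$ with
$A^{(l)}=O(z^{3+\delta})$ such that $k$ is of order $\epsilon^j$. For $j=n$ this holds with $A=0$.

We vary the metric in (\ref{LA}) and take the coefficient of $\epsilon^j$. The first term
contributes only $\cG^L[\tilde k^{(j)}]$, because $\cG^L$ is self-adjoint, $\cG_{\mu\nu}$ is of
order $\epsilon^n$, and $k$ and $A_\mu A_\nu$ are of order $\epsilon^j$. The last two terms are of
order $\epsilon^{j+n}$. The remaining terms start at order $\epsilon^{2n}$.

If $j<2n$, we get $\cG^L[k^{(j)}]=0$ with $k^{(j)}=O(z^{3+\delta})$. By (\ref{lemma}), $k^{(j)}$
can be absorbed into a new term $\epsilon^jA^{(j)}$, and the assumption holds for $j+1$. We
therefore reach $j=2n$, where
\be
\label{second}
\cG^L_{\mu\nu}[\tilde k^{(2n)}]=\sigma T_{\mu\nu}[\varphi^{(n)}]-T_{\mu\nu}[A^{(n)}]\, .
\ee
The tensors on the right are the ordinary stress tensors on AdS,
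\begin{align}
T_{\mu\nu}[\varphi]&=\partial_\mu\varphi\,\partial_\nu\varphi
-\tfrac12\bar g_{\mu\nu}\left[(\partial\varphi)^2+m_e^2\varphi^2\right] ,\nonumber\\
T_{\mu\nu}[A]&=A_{\mu\lambda}A_\nu{}^\lambda+6A_\mu A_\nu
-\bar g_{\mu\nu}\left(\tfrac14A_{\lambda\varsigma}A^{\lambda\varsigma}+3A^2\right) .
\end{align}
Moreover $f^{(n)}_{\mu\nu}=2\bar\nabla_{(\mu}A^{(n)}_{\nu)}$, and the divergence of (\ref{feq})
gives the Proca equation $\bar\nabla^\mu A^{(n)}_{\mu\nu}=6A^{(n)}_\nu$.

We contract (\ref{second}) with $\partial_t$ and integrate over a slice of constant $t$. The left
side gives the AD flux of $\tilde k^{(2n)}=O(z^{3+\delta})$, which is zero. Writing $E$ for the
energies defined by the two stress tensors, we obtain
\be
\label{balance}
E[A^{(n)}]=\sigma E[\varphi^{(n)}]\, .
\ee
The Proca energy density is a sum of squares, so $E[A]>0$ unless $A$ vanishes on the slice. Under
(\ref{hyp}) and (\ref{falloff}), $E[\varphi]$ is also positive unless $\varphi$ vanishes there
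\cite{BF}. If $\sigma\leq0$, Eq.~(\ref{balance}) forces $A^{(n)}=\varphi^{(n)}=0$ on every slice,
contrary to the definition of $n$. This proves the first result.

{\it For $Z\leq0$, and in pure critical gravity, every log-free family has $f_{\mu\nu}=0$ and
$\phi=\phi_c$ to all orders in $\epsilon$. If the fields and their derivatives are analytic in
$\epsilon$, the family consists of Einstein metrics with constant scalar. For $Z>0$, the scalar and
the non-Einstein part of the metric first appear at the same order, and the latter is a Proca
field with $E[A^{(n)}]=E[\varphi^{(n)}]$.}

\section{Spherically symmetric equations and the sign of the mass \label{SecIV}}

In spherical symmetry the balance (\ref{balance}) has an exact counterpart. As in conformal
gravity \cite{Riegert}, we write
\be
g=r^2\left(\hat g_{ij}dx^idx^j+d\Sigma^2\right) ,
\ee
where $\hat g$ is two-dimensional. The squared Weyl tensor of the product metric in parentheses
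is $\frac13(\hat R+2)^2$. We define $\psi=(\hat R+2)/6$ and $X=r^2-\psi$. Treating $X$ as an
auxiliary field, we reduce (\ref{L}) to
\be
\label{L2}
L_2=X(\hat R+2)+6(\hat\nabla r)^2+6r^4+3(r^2-X)^2-\cK r^2(\hat\nabla\phi)^2-2r^4\cU\, .
\ee
Since the rotation group is compact, the equations of $L_2$ are equivalent to the
four-dimensional ones \cite{Palais}. Put $P=3r^2-X$. Besides the definition of $X$ and the scalar
equation, they are
\begin{align}
\label{req}
\hat\nabla^2r&=rP-\tfrac16\cK r(\hat\nabla\phi)^2-\tfrac23r^3\cU\, ,\\
\label{Xeq}
\hat\nabla_i\hat\nabla_jX&=\left[6\,\partial_ir\,\partial_jr
-\cK r^2\partial_i\phi\,\partial_j\phi\right]^\mathrm{TF}
+\hat g_{ij}\left[\tfrac12P^2+X(1+X)-r^4\cU\right] ,
\end{align}
where TF denotes the trace-free part.

Where $X>0$ and $\hat\nabla X$ is spacelike, let $N=|\hat\nabla X|$ and $e_1=\hat\nabla X/N$, and
let $e_0$ be the future-directed $\hat g$-unit normal to $e_1$. We introduce
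\be
\label{q}
Y=\sqrt{1+X}\, ,\qquad q=YP-N\, ,\qquad u_0=e_0r\, ,\qquad u_1=e_1r-rY\, .
\ee
The function $YP$ plays the role of the superpotential in energy theorems for dilaton gravity
\cite{PS}. The derivatives $e_1N$ and $e_0N$ are the $11$ and $01$ components of (\ref{Xeq}). At
fixed $r$ we have
\be
B\equiv\frac{\partial(YP)}{\partial X}=\frac{3\psi-2}{2Y}\, ,\qquad
YPB+3r^2Y^2=\tfrac12P^2+X(1+X)\, .
\ee
These two components can therefore be written as
\begin{align}
\label{q1}
e_1q+Bq&=-3(u_0^2+u_1^2)+\tfrac12\cK r^2\left[(e_0\phi)^2+(e_1\phi)^2\right]+r^4\cU\, ,\\
\label{q0}
e_0q&=-6u_0u_1+\cK r^2(e_0\phi)(e_1\phi)\, .
\end{align}

To identify $q$ at infinity, define $m_W=r\psi/2$ and the Misner-Sharp mass $m_S$ by
$|\nabla r|_g^2=1+r^2-2m_S/r$. Every spherically symmetric metric obeys the standard identities
\be
\label{MS}
\partial_im_S=\tfrac12r^2\left(\cG_i{}^j-\delta_i^j\cG_l{}^l\right)\partial_jr\, ,\qquad
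m_W-m_S=\tfrac16r^3\left(\cG_l{}^l-\cG_\theta{}^\theta\right) .
\ee
From the definitions,
\be
\label{Nexact}
N=\left|P\nabla r-2\nabla m_W\right|_g\, ,\qquad |\nabla r|_g^2=Y^2+2(m_W-m_S)/r\, .
\ee
Let $f_3=\lim z^{-3}f_{\hat0\hat0}$, and let $\partial_\perp$ be the $g$-unit vector along
$\nabla r$. Eqs.~(\ref{ffall}) and (\ref{MS}) give $m_W-m_S\to-f_3/4$ and
$\partial_\perp m_W\to f_3/2$. Expanding (\ref{Nexact}) at large $r$ gives
$q=-2(m_W-m_S)+2\partial_\perp m_W+o(1)$, which tends to $q_\infty=3f_3/2$. By (\ref{MAD}),
\be
\label{Mq}
M_\mathrm{AD}=\frac{4\pi F_c}{\kappa^2}\,q_\infty\, .
\ee

Now consider a smooth spherically symmetric solution on $\mathcal{M}_T$, for any $T>0$, which obeys
(\ref{falloff}) and whose slices of constant $t$ are spacelike. Assume that
\be
\label{signs}
\phi\equiv\phi_c\, ,\qquad\text{or}\qquad \cK<0\ \text{ and }\ \cU\leq0\ \text{ on the range of }\phi\, .
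\ee
The Weyl tensor, which is proportional to $\psi/r^2$, is $O(r^2)$ at a smooth center. Hence
$X=r^2+O(r^4)$, $N=2r^2+O(r^4)$ and $q=O(r^4)$ there.

On a slice take two outward-pointing radial null vectors $l_\pm$, one future and one past
directed, which are $\hat g$-parallel along the slice. The outward tangent of the slice is a
positive combination of them, and $\hat g(l_+,l_-)>0$. As long as $X>0$, Eqs.~(\ref{Xeq}) and
(\ref{signs}) show that the Hessian of $X$ is non-negative on $(l_\pm,l_\pm)$ and on $(l_+,l_-)$.
The derivatives $l_\pm X$, which are positive near the center, therefore cannot decrease outwards,
and $X$ keeps increasing. Thus $X>0$ and $\hat\nabla X$ is spacelike and outward everywhere off
the center.

The tangent of the slice is then proportional to $e_1+\upsilon e_0$ with $|\upsilon|<1$. Along
the slice, (\ref{q1}) and (\ref{q0}) give
\be
\label{mono}
N\frac{dq}{dX}+Bq=-3\left(u_0^2+u_1^2+2\upsilon u_0u_1\right)
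+\tfrac12\cK r^2\left[(e_0\phi)^2+(e_1\phi)^2+2\upsilon(e_0\phi)(e_1\phi)\right]+r^4\cU\leq0\, .
\ee
The integrating factor $I=\exp\int B\,dX/N$ behaves as $X^{-1/2}$ at the center, so $Iq$ starts
from zero. At infinity $B=O(r^{-1})$ and $N\sim2r^3$, so $I$ has a finite positive limit. It
follows that $q_\infty\leq0$.

If $q_\infty=0$ on every slice, then $q=u_0=u_1=0$ and $\phi=\phi_c$ everywhere. This gives
$d(r\psi)=P\,dr-r\,dX=0$, so $\psi=0$ by regularity. Then $X=r^2$ and $N=2XY$, and the trace of
(\ref{Xeq}) fixes the lapse of $\hat g$ up to a choice of time coordinate. AdS obeys the same
relations, so the metric is that of AdS. We have obtained the second result, in which no
smallness is assumed.

{\it Under (\ref{signs}), a regular spherically symmetric solution as above has
$F_cM_\mathrm{AD}\leq0$. If its mass vanishes, in particular if it is log-free, it is AdS.
Thus the mass of every other such solution is negative in the theory of \cite{LP}, where $F_c=1$,
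and positive in the model of \cite{HN}, where $Z=0$ and $F_c<0$.}

\section{Exact solutions without logarithmic modes \label{SecV}}

For $Z>0$ the two contributions in (\ref{q1}) have opposite signs. We now show that in spherical
symmetry the condition (\ref{balance}) is the only obstruction to completing a finite sum of
normal modes to an exact log-free solution. We use the field $\varphi$, so that $\cK\to1$ and
$\cU\to V$. Until the last step, the symbol $O$ denotes a bound on the function alone.

We choose the gauge $X=\rho^2$ and write
\be
\label{metric}
g=\frac{\Omega^2}{c^2}\left[\frac{-a^2dt^2+dx^2}{\eta^2}+s^2d\Sigma^2\right] ,\qquad
\Omega=1+w\, ,\qquad q=sM\, .
\ee
Then $r=\rho\Omega$, $Y=1/c$ and $N=2\rho^2\eta/c$. The definition of $q$ becomes
\be
\eta=\Pi-p\, ,\qquad \Pi\equiv\tfrac12(3\Omega^2-1)\, ,\qquad p\equiv\frac{c^3M}{2s}\, .
\ee
Let $\cD=sc\,\partial_x=\rho\,\partial_\rho$ and $\cD_0=sc\,a^{-1}\partial_t$, so that
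$e_1=(\eta/c)\cD$ and $e_0=(\eta/c)\cD_0$. We abbreviate
\begin{gather}
\beta=\eta\cD w+(\eta-1)\Omega\, ,\qquad J=\eta^{-2}\left(1+2s^2\Pi^2-s^2\Omega^4V\right) ,\nonumber\\
\mathcal{E}=\tfrac12\eta^2\Omega^2\left[(\cD_0\varphi)^2+(\cD\varphi)^2\right]
+s^2\Omega^4V-3\eta^2(\cD_0w)^2-3\beta^2\, .
\end{gather}
Eq.~(\ref{q1}), the trace of (\ref{Xeq}), Eq.~(\ref{req}) and the scalar equation become,
respectively,
\begin{align}
\label{Meq}
\eta\cD M&=sc^{-3}\mathcal{E}-(\Pi-1-c^2p)M\, ,\\
\label{aeq}
\cD\ln a&=J-1-2s^2\, ,\\
\label{weq}
\cD_0^2w&=\cD^2w+J\cD w+(J-1)\Omega-\frac{s^2}{\eta^2}\left(2\Omega\Pi-\tfrac23\Omega^3V\right)
+\frac{\Omega}{6}\left[(\cD\varphi)^2-(\cD_0\varphi)^2\right] ,\\
\label{vpeq}
\cD_0^2\varphi&=\cD^2\varphi+J\cD\varphi
+\frac{2}{\Omega}\left(\cD w\,\cD\varphi-\cD_0w\,\cD_0\varphi\right)-\frac{s^2}{\eta^2}\Omega^2V'\, .
\end{align}
We solve these with $M=0$ at the center and $a=1$ at the boundary. Afterwards we shall verify
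the equation for $X$ and Eq.~(\ref{q0}), which reads
\be
\label{mom}
\cD_0M=sc^{-3}\left(\eta\Omega^2\cD_0\varphi\,\cD\varphi-6\beta\,\cD_0w\right) .
\ee

For $U=(w,\varphi)$ the linearized equations are $\ddot U+HU=0$, where
\be
H=-\rho^{-2}\partial_x\rho^2\partial_x+\mathrm{diag}\left(6/s^2,\ m_e^2/c^2\right)
\ee
acts on $L^2(\rho^2dx)$. Put $\Delta=\frac32+(\frac94+m_e^2)^{1/2}$. On $\rho U$, the two
components of $H$ are the P\"oschl-Teller operators
$-\partial_x^2+\nu_0(\nu_0-1)/s^2+\nu_1(\nu_1-1)/c^2$, with $(\nu_0,\nu_1)=(3,2)$ and
$(1,\Delta-1)$. We take the Friedrichs extensions. They have complete sets of normal modes, with
frequencies $5+2j$ and $\Delta+2j$ for $j=0,1,\dots$. All the exponents $\nu$ exceed $1/2$, so by
Hardy's inequality $D(H^{1/2})$ consists of those $U$ for which $\rho U$ lies in the Sobolev space
$W_0^{1,2}(0,\pi/2)$.

Let $v=a^{-1}\dot U$ and $\Psi=(U,v)$. We use the Hilbert spaces
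\be
\mathsf{E}_0=D(H^{1/2})\oplus L^2(\rho^2dx)\, ,\qquad \mathsf{E}_1=D(H)\oplus D(H^{1/2})\, .
\ee
The operator $\mathcal{A}(U,v)=(v,-HU)$ is skew-adjoint on $\mathsf{E}_0$ with domain
$\mathsf{E}_1$. Let $\Psi\in\mathsf{E}_1$. At a distance $y$ from an endpoint with exponent $\nu$,
variation of constants gives $\rho U=Cy^\nu+O(y^{3/2})$. This expansion may be differentiated
once, and it acquires a logarithmic factor if $\nu=3/2$. Also $\rho v=O(y^{1/2})$. Fixing $d$ with
$3/2<d<\min(\Delta,2)$, we obtain
\be
\label{bounds}
|w|+|\cD U|+|sc\,v|\leq Cs^{1/2}c^d\|\Psi\|_{\mathsf{E}_1}\, ,\qquad
|\varphi|\leq Cc^d\|\Psi\|_{\mathsf{E}_1}\, .
\ee

We first solve the radial equations for a given small $\Psi$, using $\cD_0U=sc\,v$.
Eq.~(\ref{Meq}) is
\be
\label{Mint}
M(x)=\int_0^x\frac{dx'}{\eta}\left[\frac{\mathcal{E}}{c^4}-\frac{(\Pi-1-c^2p)M}{sc}\right] .
\ee
Consider it in the Banach space of continuous functions with norm $\sup|M|/s^2$. There
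$p=O(sc^3)$, and (\ref{bounds}) gives $\mathcal{E}=O(sc^{2d})$. The integrand is $O(sc^{2d-4})$,
which is integrable because $2d>3$. The right side is a convergent power series in $(\Psi,M)$ with
values in the same space, and it starts at quadratic order. The implicit function theorem gives a
unique small solution $M$, which is analytic in $\Psi$ and of order $\|\Psi\|^2$.

Its boundary value is $4\pi M_\infty=E_\varphi-E_w+O(\|\Psi\|^3)$. After an integration by parts
in the term $(\cD w+3w)^2$, the quadratic forms are
\be
\label{energies}
E_\varphi=2\pi\int\rho^2\left[v_\varphi^2+(\partial_x\varphi)^2+\frac{m_e^2\varphi^2}{c^2}\right]dx\, ,
\qquad
E_w=12\pi\int\rho^2\left[v_w^2+(\partial_xw)^2+\frac{6w^2}{s^2}\right]dx\, .
\ee
The right side of (\ref{aeq}) is $O(s^{1/2}c^d)$. Hence $a-1$ and $\cD a$ are bounded, depend
analytically on $\Psi$ in the supremum norm, and vanish at $\Psi=0$.

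The right sides of (\ref{weq}) and (\ref{vpeq}) have the form $-s^2c^2HU+\mathcal{R}$. Each term of
$\mathcal{R}$ contains a factor $p$, a factor $s^2\varphi^2$ or $s^2\varphi w$, or two of the
quantities in the first bound of (\ref{bounds}). Therefore $\mathcal{R}=O(sc^3)$, and
$\mathcal{R}/(sc)^2$ lies in $L^2(\rho^2dx)$. The evolution equations become
\be
\label{abstract}
\dot\Psi=\mathcal{A}\Psi+\mathcal{N}(\Psi)\, ,\qquad
\mathcal{N}=\left((a-1)v,\ -(a-1)HU+\frac{a\mathcal{R}}{s^2c^2}\right) .
\ee
Multiplication by $a-1$ is bounded on $D(H^{1/2})$ by Hardy's inequality. Thus
$\mathcal{N}:\mathsf{E}_1\to\mathsf{E}_0$ is analytic near zero and starts at quadratic order.

Eq.~(\ref{abstract}) is quasilinear, and an iteration in real time loses a derivative at each step.
We recover this derivative by working in the complex rhombus
$\Diamond=\{|\mathrm{Re}\,t|+|\mathrm{Im}\,t|\leq T\}$. The contours below are progressive paths in
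the sense of the asymptotic theory of differential equations \cite{Olver}. Complex time was used in
a different way to construct periodic solutions in \cite{Chrusciel}.

For a Hilbert space $\mathsf{E}$, let $\mathcal{H}(\mathsf{E})$ consist of the functions with values
in its complexification which are continuous on $\Diamond$, holomorphic inside, and of class
$W^{1,2}$ on $\partial\Diamond$. It is a Hilbert space with norm
$\big[\oint(\|h\|^2+\|\dot h\|^2)|dt|\big]^{1/2}$, and this norm controls the supremum over
$\Diamond$. By the Leibniz rule, a bounded $j$-linear map acts on these spaces with its norm
increased by at most $C^j$. Hence
$\mathcal{N}:\mathcal{H}(\mathsf{E}_1)\to\mathcal{H}(\mathsf{E}_0)$ is analytic near zero.

For an eigenvalue $i\omega$ of $\mathcal{A}$, put $t_0=-iT\,\mathrm{sgn}\,\omega$. The equation
$\dot y-i\omega y=h$ has the solution
\be
\label{inverse}
y(t)=\frac{i}{\omega}h(t_0)+\int_{t_0}^te^{i\omega(t-t')}\left[h(t')-h(t_0)\right]dt'\, ,\qquad
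\dot y(t)=\int_{t_0}^te^{i\omega(t-t')}\dot h(t')\,dt'\, .
\ee
For $t\in\partial\Diamond$ we integrate along one of the two halves of the boundary joining $t_0$ to
$-t_0$. There $|e^{i\omega(t-t')}|=e^{-|\omega|\ell/\sqrt2}$, where $\ell$ is the arc length from
$t'$ to $t$. Young's inequality gives
\be
\|y\|_\mathcal{H}\leq C_T\,|\omega|^{-1}\|h\|_\mathcal{H}\, ,
\ee
with $C_T$ independent of $\omega$. Summing the squares over an orthonormal eigenbasis, we obtain a
bounded right inverse $\mathcal{S}:\mathcal{H}(\mathsf{E}_0)\to\mathcal{H}(\mathsf{E}_1)$ of
$\partial_t-\mathcal{A}$. It commutes with $\Psi(t)\mapsto\overline{\Psi(\bar t)}$, so it preserves
reality on the real axis.

Let $w^{(1)}$ and $\varphi^{(1)}$ be real finite sums of normal modes with $E_w=E_\varphi>0$. Let
$\Psi_\lambda$ be the linear solution with $U=(\lambda w^{(1)},\varphi^{(1)})$. It is entire in $t$,
so it belongs to $\mathcal{H}(\mathsf{E}_1)$. For small $\epsilon$ and $\lambda$ near $1$, the
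equation
\be
\Psi=\epsilon\Psi_\lambda+\mathcal{S}\mathcal{N}(\Psi)
\ee
has a unique small solution, which is analytic in $(\epsilon,\lambda)$ and solves (\ref{abstract}).
At $t=0$ we have $4\pi M_\infty/\epsilon^2=(1-\lambda^2)E_w+O(\epsilon)$. A further use of the
implicit function theorem gives an analytic $\lambda(\epsilon)=1+O(\epsilon)$ for which
$M_\infty=0$ at $t=0$.

It remains to check the other field equations, the center and the boundary. All our bounds are
uniform for complex $t$ and small complex $\epsilon$. By Cauchy's estimates they hold for all
derivatives in $t$ and $\epsilon$, locally inside $\Diamond$. Eqs.~(\ref{Meq})--(\ref{vpeq}) then
determine the higher $x$ derivatives, so the solution is smooth for $0<x<\pi/2$.

Let $\mathcal{C}$ be the $01$ frame component of the difference of the two sides of (\ref{Xeq}). The
other components vanish, as do the equations for $r$ and $\varphi$. The diffeomorphism identity of
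(\ref{L2}) says that the divergence of the metric equation is proportional to $\partial_iX$ times the
equation for $X$. Its time component is $\partial_x[(a/s\eta)^2\mathcal{C}]=0$. Up to sign,
$\mathcal{C}$ is $\rho\eta$ times the difference of the two sides of (\ref{mom}), so
$\mathcal{C}=O(s^3)$ at the center. Hence $\mathcal{C}=0$. The radial component then gives the
equation for $X$. Eq.~(\ref{mom}) now shows that $\dot M=O(c^{d-3/2})$, because
$\cD_0U=O(c^{5/2})$. Therefore $M_\infty=0$ for all $t$.

Near the center, put $\mathbf{y}=(w,\cD w,\cD\varphi,p)$. Eqs.~(\ref{Meq})--(\ref{vpeq}) take the
form
\be
\label{center}
(\cD+1)p=Q_1\, ,\quad \cD\ln a+6w-2p=Q_2\, ,\quad
(\cD+3)(\cD-2)w+2p=Q_3\, ,\quad (\cD+1)\cD\varphi=Q_4\, .
\ee
Each $Q_i$ is the sum of two terms. One is an analytic function of $\mathbf{y}$ starting at
quadratic order. The other is $\rho^2$ times an analytic function of $\rho^2$, $\mathbf{y}$,
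$\varphi$, $a$ and their time derivatives. The homogeneous solutions $\rho^{-1}$ and $\rho^{-3}$ are
excluded by boundedness. Starting from $\mathbf{y}=O(\rho^{1/2})$, integration of (\ref{center})
gives first $\mathbf{y}=O(\rho)$ and then $\mathbf{y}=O(\rho^2\ln\rho)$. If $\varepsilon_0$ is the
central value of $\frac12v_\varphi^2+V$, it follows that
\be
Q_1=\tfrac12\varepsilon_0\rho^2+O(\rho^3)\, ,\qquad
p=\tfrac16\varepsilon_0\rho^2+O(\rho^3)\, ,\qquad
Q_3=\tfrac13\varepsilon_0\rho^2+O(\rho^3)\, .
\ee
The resonant term $\rho^2$ cancels in $Q_3-2p$, so $w=w_2(t)\rho^2+O(\rho^3)$ with no logarithm.

There are no higher resonances. If the fields have even expansions with errors $O(\rho^{2j+1})$,
then the $Q_i$ have even expansions with errors $O(\rho^{2j+3})$, and by (\ref{center}) so do the
fields. The equations give the same property for all $\cD$ derivatives. Thus $w$, $\varphi$, $a$ and
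$\eta$ are smooth functions of $(t,\rho^2)$, with $\eta=1+O(\rho^2)$. The metric (\ref{metric}) is
therefore smooth at the center.

At the boundary, put $\delta=2d-3$ and note that $\cD=-z\partial_z$. Since $M_\infty=0$,
Eq.~(\ref{Mint}) gives $M=O(z^\delta)$ and $p=O(z^{3+\delta})$. By (\ref{bounds}) and $d<2$,
Eq.~(\ref{weq}) reduces to $\cD(\cD+3)w=O(z^{3+\delta})$, and (\ref{aeq}) reduces to
$\cD\ln a=-6w+O(z^{3+\delta})$. Up to errors $O(z^{3+\delta})$, we find
\be
w=w_3(t)z^3\, ,\qquad \eta=1+3w_3(t)z^3\, ,\qquad a=1+2w_3(t)z^3\, .
\ee
Also $\varphi=O(z^{(3+\delta)/2})$. Differentiating the equations gives the same bounds for all
$\cD$ derivatives. This is (\ref{falloff}) with $\tilde\tau=0$ and
$\tau=w_3\,\mathrm{diag}(0,-4,2,2)$. Combining the construction with (\ref{balance}), we obtain
the third result.

{\it Let $Z>0$ and $\pi/2<T<\infty$. Every real finite sum of spherical normal modes
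$(w^{(1)},\varphi^{(1)})$ with $E_w=E_\varphi>0$ is tangent to a log-free family of smooth exact
solutions on $\mathcal{M}_T$, which is analytic in $\epsilon$. All their AD charges vanish. At first
order they contain a Proca field with $E[A^{(1)}]=E_\varphi>0$. For small $\epsilon\neq0$ they
therefore solve neither the vacuum Einstein equations nor the Einstein-scalar equations.}

The lowest mode $w^{(1)}=s^2c^3\cos5t$ provides a check between Secs.~\ref{SecIII} and
\ref{SecV}. Eq.~(\ref{energies}) gives $E_w=225\pi^2/128$. At first order $q=0$ and
$m_W=\rho^3w$, so (\ref{MS}) and (\ref{Nexact}) give
\be
A_x^{(1)}=-\rho^{-3}\partial_x\big(\rho^3w^{(1)}\big)=-5sc^4\cos5t\, .
\ee
At the moment of time symmetry $t=0$, the Proca energy is
$12\pi\int\rho^2A_x^2\,dx=225\pi^2/128$, as (\ref{balance}) requires. For $\Delta=2$ this mode is
balanced by $\varphi^{(1)}=\frac{15}{8}c^2\cos2t$.

\section{Conclusions}

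We have determined when the log-free boundary condition reduces critical gravity with a scalar field
to its Einstein sector near AdS. Under (\ref{hyp}), a log-free family with a non-Einstein term at
some order exists if and only if $1+2b\gamma+24b\gamma^2>0$. The reason is that the boundary
condition sets the total energy to zero, while it admits a Proca mode whose energy has a definite
sign. Without a scalar, or for $Z\leq0$, nothing can compensate this energy, and the mode is absent
to all orders. For $Z>0$ the scalar compensates it, and the two fields, one of which is a ghost,
appear together in exact solutions. The vanishing of the charges found in \cite{LP,HN} thus holds
for all log-free solutions, but it does not imply the absence of ghosts.

These results concern the AdS background, and we have not treated the de Sitter and Minkowski
critical points of \cite{HN}. Without spherical symmetry, the rigidity is proved to all orders and
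for analytic families, not for arbitrary solutions of finite amplitude. The solutions of
Sec.~\ref{SecV} exist on any prescribed finite time interval, with an amplitude that depends on the
interval. Whether the exchange of energy between the two fields makes them grow at later times is
not decided here.

\end{document}
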